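\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}

\begin{document}
\title{Point Charges of Zero Diameter with Finite Potentials
in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule
\begin{abstract}
\noindent Static solutions of the Einstein--Maxwell equations are constructed
whose source is one point in the sense of proper distance and whose
gravitational and electric potentials have finite limits there. The field
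energy is finite and the spacetime curvature is square integrable. The
possible values of the mass, the charge and the central potentials are
determined completely, without any symmetry assumption. They include the whole
three-parameter family of Fiziev and Dimitrov, in which the source is a sphere
of finite radius, and each member of that family is a limit of the new
solutions. The source is contracted to a point by infinitely many handles.
\end{abstract}
\hrule

\section{Introduction}

The potential and the field energy of a point charge are infinite in Maxwell's
theory, and it is an old hope that gravity removes these infinities. The
Reissner--Nordstr\"om solution does not fulfil it. Its centre is a point, but
both potentials and the energy diverge there. Recent finite-energy results for
this solution concern its perturbations and leave that divergence in place
\cite{Del}.

Several ways out are known. Arnowitt, Deser and Misner \cite{ADM} obtained a
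finite mass $M=|Q|$ in a limit in which the source recedes down an infinitely
long throat. Born and Infeld \cite{BI} changed Maxwell's equations, a line of
work that continues today \cite{LY}. With gravity included it gives point
charges of finite energy \cite{Hof,TZ,BKT}. The mildest singularity in the
spherically symmetric class of \cite{TZ} is conical. Its Kretschmann scalar
grows like $r^{-4}$ \cite{BKT}, so its curvature is not square integrable.

Fiziev and Dimitrov \cite{FD} kept Maxwell's theory. They found a family of
solutions with finite potentials, depending on the mass $M$, the charge $Q$
and the central redshift $\varrho$, which they write as $M/M_0$. Each of these
is the Reissner--Nordstr\"om solution cut at an area radius $\rho_0>0$. The
source has one value of their radial coordinate, but measured with rods it is
a sphere: two observers who approach it from opposite sides stay at least
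$\pi\rho_0$ apart. This raises the question whether the unmodified
Einstein--Maxwell equations admit a source that has finite potentials, lies at
finite distance and has zero diameter.

The present article shows that they do, for every parameter value of
\cite{FD}. It also finds all parameter values for which this is possible. The
curvature of the new solutions is square integrable, and outside the sphere
$\rho=\rho_0$ they can be made arbitrarily close to the solutions of \cite{FD}.
I know of no earlier example of such a source, even for $Q=0$. The price is the
loss of spherical symmetry and an infinitely complicated topology near the
source. The precise result is stated at the end of Section~\ref{final}.

The method is to join distant parts of the surface of the source by very short
handles, to solve the field equations again, and to repeat this without end.
Several of its ingredients come from earlier work. Pulling a set to a point by
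small tunnels is the sewing of Basilio, Dodziuk and Sormani \cite{BDS,BS}, who
preserve the sign of the scalar curvature. Flat surfaces of infinite genus whose
completion adds one point are known from the theory of wild singularities
\cite{BV,Ran}. Handles and connected sums at conformal infinity have been
constructed for Einstein metrics in \cite{MP,BR}. The unique continuation
argument of Section~\ref{seed} follows the pattern of \cite{AH}, and related
solvability results for the linearized equations are in \cite{Hin,Led}. The
main new step is the attachment of a handle to an equipotential boundary, with
the full static field equations preserved, in a form that can be iterated.

\section{Field Equations and the Notion of a Point Source}

\subsection{Regular Point Charges}

In units $G=c=1$ a static electric field is described by
\[
ds^2=N^2dt^2-N^{-2}\gamma,\qquad A=\varphi\,dt ,
\]
where $N>0$, $\varphi$ and the Riemannian metric $\gamma$ live on a connected
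three-manifold $\Sigma$ without boundary. With all operators referring to
$\gamma$, the Einstein--Maxwell equations are \cite{Exact}
\begin{equation}\label{EM}
\begin{gathered}
\Ric=2N^{-2}(dN\otimes dN-d\varphi\otimes d\varphi),\\
\Delta\ln N=N^{-2}|d\varphi|^2,\qquad \dv(N^{-2}d\varphi)=0 .
\end{gathered}
\end{equation}
Let $e$ denote the Euclidean metric. A smooth solution will be called a
\emph{regular point charge} with data $(M,Q,\varrho,\varphi_0)$ if it has the
following properties.
\begin{itemize}
\item[(P1)] $\Sigma$ has an end $\{|x|>R\}$ on which $\gamma-e$, $N-1+M/|x|$
and $\varphi-Q/|x|$ are $o(|x|^{-1})$, with first derivatives $o(|x|^{-2})$.
\item[(P2)] The completion of $\Sigma$ in the proper distance, given by
$N^{-2}\gamma$, adds exactly one point $p$. The complement of the end in
$\Sigma\cup\{p\}$ is compact.
\item[(P3)] At $p$ one has $N\to\varrho\in(0,\infty)$ and
$\varphi\to\varphi_0\in\R$.
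\end{itemize}
It is assumed throughout that $(M,Q)\ne(0,0)$.

\subsection{Reduction to One Potential}\label{reduction}

Put $\psi=\half(1-N^2+\varphi^2)$. By \eqref{EM}, both $\psi$ and $\varphi$
solve $\dv(N^{-2}d\,\cdot\,)=0$. By (P2) and the maximum principle, a solution
of this equation that vanishes at infinity and has a limit at $p$ is determined
by that limit. Such solutions form a space of dimension at most one. Hence (P1)
gives $\psi=Mz$ and $\varphi=Qz$, where $z\sim1/|x|$ is one of them. Thus
\begin{equation}\label{Weyl}
N^2=P(z):=1-2Mz+Q^2z^2,\qquad\varphi=Qz .
\end{equation}
This is the classical relation of Weyl and Majumdar \cite{Weyl,Maj}. By the
maximum principle the range of $z$ is $(0,z_0)$, where $z_0$ is its limit at
$p$. So the data must satisfy
\begin{equation}\label{data}
z_0>0,\qquad P>0\ \text{ on }[0,z_0],\qquad
\varrho^2=P(z_0),\qquad\varphi_0=Qz_0 .
\end{equation}

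Now define
\[
u=\int_0^z\frac{dz'}{P(z')},\qquad b=\int_0^{z_0}\frac{dz'}{P(z')},\qquad
\kappa=M^2-Q^2 .
\]
Then
\begin{equation}\label{diff}
d\varphi=QN^2du,\quad d\ln N=(Q\varphi-M)\,du,\quad
(M-Q\varphi)^2-Q^2N^2=\kappa ,
\end{equation}
and \eqref{EM} becomes
\begin{equation}\label{red}
\Ric=2\kappa\,du\otimes du,\qquad\Delta u=0 .
\end{equation}
Conversely, suppose \eqref{data} holds. Then every solution of \eqref{red} with
$0\le u\le b$ gives a solution of \eqref{EM} through \eqref{Weyl}. Its lapse
$N$ is bounded above and away from zero, so (P2) may be checked with $\gamma$.
The task is to solve \eqref{red} with $u\sim1/|x|$ at infinity and $u\to b$ at
a single point. The constants $\kappa\in\R$ and $b>0$ are fixed from now on.

\subsection{The Field of a Conductor}

A \emph{conductor field} is a smooth solution of \eqref{red} on a manifold $X$
diffeomorphic to $\R^3$ minus an open ball, with three properties. It has $u=b$
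on $\partial X$. It extends as a solution to a collar beyond $\partial X$. At
infinity $\gamma-e$ and $u-1/|x|$ are $O(|x|^{-2})$, with the corresponding
decay of two derivatives.

For all data \eqref{data} the cut Reissner--Nordstr\"om solution is an example:
\begin{equation}\label{RN}
\gamma=d\rho^2+(\rho^2-2M\rho+Q^2)\,d\Omega^2,\qquad z=1/\rho,\qquad
\rho\ge\rho_0:=1/z_0 ,
\end{equation}
with $|x|=\rho-M$ far out. The solutions of \cite{FD} are those with $M>0$,
$0<\varrho<1$, $Q^2(1-\varrho^2)\le M^2$ and
\begin{equation}\label{rho0}
\rho_0=\frac{M+\sqrt{M^2-Q^2(1-\varrho^2)}}{1-\varrho^2}.
\end{equation}

\section{Linearized Field Equations}

\subsection{Function Spaces}

An \emph{exterior} is a connected smooth three-manifold $X$ with compact
nonempty boundary which coincides with $\{|x|>R\}$ outside a compact set. Fix a
smooth metric $\gamma_*$ equal to $e$ far out. Fix also a smooth weight
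$w\ge1$, equal to $|x|$ far out and to $1$ near $\partial X$. The weighted
Sobolev norms are
\[
\|h\|^2_{H^k_\beta}=\sum_{i\le k}\int_X w^{2(i-\beta)-3}\,|\nabla_*^ih|^2\,dV_* .
\]
Four Hilbert spaces will be used:
\begin{itemize}
\item $\cH=H^2_{-3/2}$, symmetric covariant tensors, with no boundary
condition;
\item $\cF=H^0_{-7/2}$, symmetric contravariant tensor densities;
\item $\cZ\subset H^1_{3/2}$, one-forms vanishing on $\partial X$;
\item $\cV\subset H^2_{-7/8}$, functions vanishing on $\partial X$.
\end{itemize}
Metrics are taken in $\gamma_*+\cH$. They are continuous up to the boundary,
since in three dimensions $H^2\subset C^{0,1/2}$ and $H^1\subset L^6$.

In a chart put $(\Def Y)_{ij}=\half(\partial_iY_j+\partial_jY_i)$ and
$(\inc h)^{ij}=\epsilon^{ikl}\epsilon^{jmn}\partial_k\partial_mh_{ln}$. Three
known facts are needed.

(F1) For the flat Laplacian on $\R^3$, the map
$\Delta:H^2_{-3/2}\to\{F\in H^0_{-7/2}:\int F=0\}$ is an isomorphism, and
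$\Delta:H^2_{3/2}\to H^0_{-1/2}$ is onto \cite{McO}.

(F2) The map $\Delta_\gamma:\cV\to H^0_{-23/8}$ is an isomorphism. This is the
standard weighted Dirichlet problem. Local $H^2$ estimates and the estimate at
infinity of \cite{Bar} make the map semi-Fredholm. It is injective by
integration by parts, and it can be deformed through such maps to the smooth
case $\gamma=\gamma_*$.

(F3) On a bounded contractible Lipschitz domain in $\R^3$ the elasticity
complex
\[
H^3\xrightarrow{\ \Def\ }H^2\xrightarrow{\ \inc\ }L^2
\xrightarrow{\ \dv\ }H^{-1}\longrightarrow0
\]
is exact \cite{AHu}. Hence symmetric tensors have the bounded linear
decompositions
\begin{align}
f&=\inc k+r,&\|k\|_{H^2}&\le C\|f\|_{L^2},&
\|r\|_{L^2}&\le C\|\dv f\|_{H^{-1}},\label{el1}\\
h&=\Def Y+h',&\|Y\|_{H^3}&\le C\|h\|_{H^2},&
\|h'\|_{H^2}&\le C\|\inc h\|_{L^2}.\label{el2}
\end{align}

\subsection{The Field Operator}

By (F2) each metric has a unique harmonic function $u=u_\gamma\in H^2_{-7/8}$
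with boundary value $b$. It depends smoothly on $\gamma$, and $0\le u\le b$.
Its derivative in the direction $h$ is denoted by $v_h\in\cV$. With $G^{ij}$
the Einstein tensor of $\gamma$, put
\[
\cE(\gamma)^{ij}=\sqrt{\det\gamma}\,\Big[G^{ij}
-2\kappa\big(\nabla^iu\nabla^ju-\half|du|^2\gamma^{ij}\big)\Big].
\]
This is a smooth map into $\cF$, and its zeros are the solutions of
\eqref{red}. Let $L=L_\gamma:\cH\to\cF$ be its derivative. Define the weak
divergence $B=B_\gamma:\cF\to\cZ^*$ by $(Bf)(Z)=\int f^{ij}\nabla_iZ_j$. The
Bianchi identity and $\Delta u=0$ give
\begin{equation}\label{Bianchi}
B_\gamma\,\cE(\gamma)=0 ,
\end{equation}
first for smooth metrics and then for all by continuity. At a solution it
follows that $BL=0$.

In three dimensions $(\det\gamma)\,G^{ij}$ equals $\half(\inc\gamma)^{ij}$ plus
terms quadratic in $\partial\gamma$. So in every chart
\begin{equation}\label{L}
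\begin{gathered}
Lh=\half(\det\gamma)^{-1/2}\inc h+Kh,\\
|Kh|\le C\big[(|\partial^2\gamma|+|\partial\gamma|^2+|\partial u|^2)|h|
+|\partial\gamma||\partial h|+|\partial u||\partial v_h|\big].
\end{gathered}
\end{equation}
The operator $K$ is compact. Locally this follows from the compact embeddings
of $H^2$ in $C^0$ and $W^{1,4}$. At infinity every term has a weight strictly
better than $-7/2$, the worst being $-15/4$.

\subsection{Nondegenerate Solutions}\label{nondeg}

Let $L^*:\cF\to\cH$ be the Hilbert space adjoint. A solution will be called
\emph{nondegenerate} if
\begin{equation}\label{D}
\|f\|\le C\big(\|L^*f\|+\|Bf\|\big)\qquad\text{for all }f\in\cF .
\end{equation}
In that case $L^*$ is bounded below on $\ker B$, so $L$ maps onto $\ker B$.
Also $L^*$ vanishes on $(\ker B)^\perp$, so $B$ is bounded below there.
Therefore every $f\in\cF$ can be written as
\begin{equation}\label{N}
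f=Lh+r,\qquad\|h\|\le C\|f\|,\qquad\|r\|\le C\|Bf\| .
\end{equation}
Conversely, \eqref{N} implies \eqref{D} on taking the scalar product with $f$.
So nondegeneracy does not depend on the choice of $\gamma_*$ and $w$.

The estimate \eqref{D} will be proved twice by contradiction. If it fails,
there is a sequence with
\begin{equation}\label{seq}
\|f_n\|=1,\qquad L^*f_n\to0,\qquad Bf_n\to0 .
\end{equation}
It then suffices to find a bounded sequence $h_n$ with $Lh_n=f_n+o(1)$, because
this gives $1=(L^*f_n,h_n)+o(1)\to0$.

\subsection{Nondegeneracy of the Conductor Field}\label{seed}

\emph{Every conductor field is nondegenerate.} Assume \eqref{seq} and pass to a
weakly convergent subsequence. Its limit $f$ satisfies $L^*f=0$ and $Bf=0$.

\subsubsection{Vanishing of the Weak Limit}

The scalar product with $f$ is given by integration against a symmetric tensor
$k\in H^0_{1/2}$, and $\int k\cdot Lh=0$ for all $h\in\cH$. It is enough to
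show that $k=\mathcal L_Z\gamma$ with $Z\in\cZ$, for then
$\|f\|^2=2(Bf)(Z)=0$.

I) \emph{Extension across the boundary.} Write
$\bar h=h-\half(\tr h)\gamma$. Let $\mathcal D$ be the completion of
$C_c^\infty(\Int X)$ in the norm $\|d\xi\|_{L^2}$. The function
$v_h\in\mathcal D$ is determined by
\begin{equation}\label{vh}
\int dv_h\cdot d\xi\,dV=\int\bar h(du,d\xi)\,dV\qquad(\xi\in\mathcal D).
\end{equation}
Since $|du|\le Cw^{-2}$, the same equation defines $v_k\in\mathcal D$.

Let $\mathcal P$ be the derivative of $\cE$ with $u$ held fixed. It is formally
self-adjoint, because $-\cE$ is the variational derivative of
$\int(\tr\Ric-2\kappa|du|^2)\,dV$. By \eqref{vh}, both $\int\bar k(du,dv_h)\,dV$
and $\int\bar h(du,dv_k)\,dV$ equal $\int dv_h\cdot dv_k\,dV$. Hence
\[
0=\int k\cdot Lh=\int k\cdot\mathcal Ph-4\kappa\int\bar h(du,dv_k)\,dV .
\]
This holds for all smooth compactly supported $h$ on the open manifold
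$\tilde X$ formed by $X$ and its collar. So the pair $(k,v_k)$, extended by
zero, solves the linearization of the first equation of \eqref{red} on
$\tilde X$ in the sense of distributions.

If $\kappa\ne0$, the linearized Bianchi identity gives the linearization of
$\Delta u=0$ wherever $du\ne0$. By Hopf's lemma this includes a neighbourhood
of $\partial X$. Away from $\partial X$ that equation holds by construction. If
$\kappa=0$, the function $v_k$ does not enter and is dropped.

II) \emph{Unique continuation.} The background is analytic in harmonic
coordinates \cite{DK}. On a small ball in $\tilde X$ solve the Dirichlet
problem $\Delta Y+\Ric(Y)=\dv\bar k$ with $Y\in H^1_0$. Then
$k'=k-\mathcal L_Y\gamma$ satisfies $\dv\bar k'=0$. In this gauge the
linearized system for $(k',v_k-du(Y))$ is elliptic with analytic coefficients,
so $k'$ is analytic.

Suppose that $k'=\mathcal L_{Y'}\gamma$ on some open part of the ball. As for
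Killing fields, the pair $(Y',dY')$ satisfies a linear system of ordinary
differential equations along every curve, here with source terms $k'$ and
$\nabla k'$. Integration along rays extends $Y'$ analytically to the ball, and
the equation $k'=\mathcal L_{Y'}\gamma$ persists by analyticity. Since $k=0$ on
the collar and $\tilde X$ is connected, $k$ is a Lie derivative of $\gamma$
near every point.

Two local generators differ by a Killing field, and local Killing fields of an
analytic metric continue along all paths \cite{Nom}. As $\tilde X$ is simply
connected, the generator $0$ on the collar continues to a global
$Z\in H^1_{\rm loc}$. Thus $k=\mathcal L_Z\gamma$ and $Z=0$ on $\partial X$.

III) \emph{Growth at infinity.} Let $k_j$, $e_j$ and $n_j$ be the root mean
squares of $|k|$, $|\Def Z|$ and $|\partial Z|+|Z|/|x|$ on the shell
$2^j<|x|<2^{j+2}$. By Korn's inequality, $Z$ differs on this shell from a rigid
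motion $\alpha_j+\omega_j\times x$ by at most $Ce_j$ in the norm defining
$n_j$. Comparison on the overlaps gives
\[
|\omega_{j+1}-\omega_j|+2^{-j}|\alpha_{j+1}-\alpha_j|\le C(e_j+e_{j+1}),
\]
and so $n_j\le C(1+\sum_{i\le j}e_i)$. The Christoffel symbols are
$O(|x|^{-3})$, so $e_j\le C(k_j+4^{-j}n_j)$. The discrete Gronwall inequality
yields $n_j\le C(1+\sum_{i\le j}k_i)$. Now $k\in H^0_{1/2}$ means
$\sum2^{-j}k_j^2<\infty$. Young's inequality then gives
$\sum2^{-j}n_j^2<\infty$. Hence $Z\in\cZ$ and $f=0$.

\subsubsection{Solution of the Linearized Equations}

It is now known that $f_n\rightharpoonup0$. Take a finite partition of unity
subordinate to coordinate balls, boundary half-balls and the end. Let $\chi$ be
one of its members and put $F_n=\chi f_n$. The operator $f\mapsto\dv(\chi f)$,
with the coordinate divergence, differs from $-\chi Bf$ by a compact one. So
$\dv F_n\to0$ in $H^{-1}$, or in the dual of $H^1_{3/2}(\R^3)$ in the case of
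the end. The claim is that
\begin{equation}\label{loc}
F_n=\inc k_n+o(1),\qquad k_n\rightharpoonup0\ \text{ in }H^2\text{ or }H^2_{-3/2}.
\end{equation}
On balls and half-balls this is \eqref{el1}.

For the end, extend $F_n$ by zero to $\R^3$ and use flat operators. Since
$\int F_n\to0$, a change of size $o(1)$ makes $\int F_n=0$. By (F1) solve
$\Delta q_n=-F_n$ with $q_n\in H^2_{-3/2}$. Put $k_n=q_n-(\tr q_n)e$ and
$W_n=\dv q_n$. Then
\[
\inc k_n=F_n+2\Def W_n-(\dv W_n)\,e ,
\]
and $\Delta W_n\to0$ in the dual of $H^1_{3/2}$. Test $\Delta W_n$ with a
solution $Z_n\in H^2_{3/2}$ of $\Delta Z_n=w^2W_n$, which is bounded by (F1).
This gives $\int w^2|W_n|^2\to0$. Testing with $w^4W_n$ then gives
$\int w^4|\partial W_n|^2\to0$. This proves \eqref{loc}.

Choose a cutoff $\chi'$ in the same chart, equal to $1$ on the support of
$\chi$. By \eqref{L} and compactness,
$L\big(2\sqrt{\det\gamma}\,\chi'k_n\big)=F_n+o(1)$. Summing over the partition
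gives the bounded sequence $h_n$ required in Section~\ref{nondeg}. So the
conductor field is nondegenerate.

\section{Attachment of a Handle}\label{handle}

Let $(X,\gamma,u)$ be any nondegenerate solution, and let $a_+\ne a_-$ be
points of $\partial X$. Put
\[
J(X,\gamma)=\int_X\big(|\nabla^2u|^2+|du|^4\big)\,dV<\infty .
\]
This section proves the following statement.

\medskip
\emph{For every $\varepsilon>0$ there is an exterior $X'=X\cup T$, where the
solid handle $T$ contains $a_\pm$ and is attached to $\partial X$ within
distance $\varepsilon$ of these points, and there is a nondegenerate solution
$(\gamma',u')$ on $X'$ such that:}
\begin{itemize}
\item[(a)] \emph{on $X$, $\|\gamma'-\gamma\|_{\cH}
+\|u'-u\|_{H^2_{-7/8}}<\varepsilon$;}
\item[(b)] \emph{the diameter and the volume of $T$, and $\sup_T|u'-b|$, are
less than $\varepsilon$;}
\item[(c)] \emph{$J(X',\gamma')<J(X,\gamma)+\varepsilon$.}
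\end{itemize}

\subsection{Approximate Solution}

Choose smooth boundary charts $y$, centred at $a_\pm$, with values in the
half-spaces $\{\pm y_3\ge0\}$ and with $\gamma=e$ at the centres. Take
$\gamma_*=e$ and $w=1$ in these charts. Let $D_s$ be the union of the two
half-balls $|y|<s$. For $\eta\in H^2$ with $\eta(a_\pm)=0$, the inequalities of
H\"older and Morrey give
\begin{equation}\label{Morrey}
s^{-2}\|\eta\|_{L^2(D_s)}+s^{-1}\|\partial\eta\|_{L^2(D_s)}
\le C\|\partial\eta\|_{L^6(D_s)} .
\end{equation}
The bound for the second term does not need $\eta(a_\pm)=0$. For fixed $\eta$
the right side tends to zero with $s$.

In $\R^3$ join the half-spaces $\{\pm y_3\ge1\}$ by a solid tube of revolution
of radius at most $2$, flared so that the union has a smooth boundary. Shrink
this figure by a small factor $\lambda$ and call the tube $T_\lambda$.
Translate the two charts by $\pm\lambda$ along the $y_3$ axis. They then fit
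onto the figure and define an exterior $X_\lambda=X\cup T_\lambda$. Extend
$\gamma_*=e$ and $w=1$ over $T_\lambda$.

For $s\ge3\lambda$ the set $U_s=D_s\cup T_\lambda$ is a contractible Lipschitz
domain in $\R^3$. Let $\chi_s$ be a cutoff equal to $1$ on $U_s$, supported in
$U_{2s}$, with $|\partial^i\chi_s|\le Cs^{-i}$. Define
\[
\gamma_\lambda=\gamma-\chi_{12\lambda}(\gamma-e),\qquad
\tilde u_\lambda=u-\chi_{12\lambda}(u-b),
\]
with the values $e$ and $b$ on $T_\lambda$. On $U_{12\lambda}$ this is the flat
solution with constant potential. By \eqref{Morrey},
\begin{equation}\label{conv}
\gamma_\lambda\to\gamma\ \text{ in }\cH(X),\qquad
\tilde u_\lambda\to u\ \text{ in }H^2_{-7/8}(X).
\end{equation}

The embeddings $H^1\subset L^6$ and $H^2\subset C^0$ hold on $X_\lambda$ with
constants independent of $\lambda$. On $X$ this is clear. On
$U=U_{3\lambda}$, with $D=D_{3\lambda}$, it follows from the scale-invariant
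inequalities
\[
\|\eta\|_{L^6(U)}\le C\big(\|\partial\eta\|_{L^2(U)}+\|\eta\|_{L^6(D)}\big),
\quad
\sup_U|\eta|\le\sup_D|\eta|+C\lambda^{1/2}\|\partial\eta\|_{L^6(U)} .
\]

\subsection{The Potential Near the Handle}

The next step is the estimate
\begin{equation}\label{Lap}
\|v\|_{\cV}\le C\|\Delta_{\gamma_\lambda}v\|_{H^0_{-23/8}},\qquad
v\in\cV(X_\lambda),
\end{equation}
with $C$ independent of small $\lambda$.

First take the flat Laplacian and let $v$ be supported in $U_s$. Let $\ell$ be
the coordinate distance to $a_\pm$ outside $U_{3\lambda}$, and let
$\ell=3\lambda$ on $U_{3\lambda}$. With $\zeta=v/\ell$, integration by parts
gives
\[
-\int\frac{\zeta}{\ell}\,\Delta v=\int|\partial\zeta|^2
-\int_{\ell>3\lambda}\frac{\zeta^2}{\ell^2}\ \ge\ \half\int|\partial\zeta|^2 ,
\]
because the first Dirichlet eigenvalue of the unit hemisphere is $2$. The same
eigenvalue bound and the Poincar\'e inequality on $U_{3\lambda}$ give
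$\|\zeta/\ell\|_{L^2}\le C\|\partial\zeta\|_{L^2}$. Hence
\[
\|v/\ell^2\|_{L^2}+\|\partial v/\ell\|_{L^2}\le C\|\Delta v\|_{L^2}.
\]
Rescaled local elliptic estimates on $U_{6\lambda}$ and on dyadic half-shells
now give $\|v\|_{H^2}\le C\|\Delta v\|_{L^2}$. For small fixed $s$ this remains
true for $\Delta_{\gamma_\lambda}$, since $\sup|\gamma_\lambda-e|$ and
$\|\partial\gamma_\lambda\|_{L^3}$ are then uniformly small on $U_s$.

For general $v$ apply this bound to $\chi_{s/2}v$, and apply (F2) on $X$ to
$(1-\chi_{s/2})v$. The result is \eqref{Lap} with an additional term
$C\|v\|_{H^1(D_s\setminus D_{s/2})}$. If \eqref{Lap} failed along a sequence
$\lambda\to0$, there would be unit vectors $v_\lambda$ whose Laplacians tend to
zero. Any weak limit on $X$ is harmonic and vanishes on $\partial X$, so it is
zero. By Rellich's theorem the additional term tends to zero, which is a
contradiction. This proves \eqref{Lap}.

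Let $u_\lambda$ be the harmonic potential of $\gamma_\lambda$. By \eqref{conv}
and \eqref{Lap}, on $X_\lambda$
\begin{equation}\label{small}
\|u_\lambda-\tilde u_\lambda\|_{\cV}\to0,\qquad
\|\cE(\gamma_\lambda)\|_{\cF}\to0 .
\end{equation}
The operators $\Delta$, $\cE$ and $B$ are built from smooth functions of the
metric and from products controlled by the uniform Sobolev embeddings. Together
with \eqref{Lap}, this shows that the potential, $\cE$, $L$ and $B$ are
Lipschitz functions of the metric on a ball about $\gamma_\lambda$. The radius
and the Lipschitz constants do not depend on $\lambda$.

Write $L_\lambda$ and $B_\lambda$ for the operators of $\gamma_\lambda$, and
keep $L$ and $B$ for those of $(X,\gamma)$. If $h=h_\lambda$ is bounded in
$\cH(X_\lambda)$, then
\begin{equation}\label{compare}
L_\lambda h=\half\inc h+o(1)\ \text{ on }U_{12\lambda},\qquad
L_\lambda h=L(h|_X)+o(1)\ \text{ on }X,
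\end{equation}
in the norm of $\cF$. For the first relation, note that on $U_{12\lambda}$ the
term $Kh$ of \eqref{L} is bounded in $L^3$, while the volume tends to zero. For
the second, \eqref{conv} and \eqref{small} control all terms except the one
containing $v_h$. The two versions of $v_h$ have a bounded difference on $X$.
Every weak limit of this difference is harmonic and vanishes on $\partial X$,
so it is zero. The term in question depends compactly on $v_h$, and the second
relation follows.

\subsection{Variations Vanishing at the End Points}

The tensor $h$ in \eqref{N} can be taken in the subspace
\[
\cH_0=\{h\in\cH(X):h(a_+)=h(a_-)=0\}.
\]
To see this, let $A$ be a constant symmetric matrix. Put
$h_s=\Def(\chi_sAy)$ in one of the two charts and $h_s=0$ elsewhere. Then
$h_s=A$ at the centre, $\inc h_s=0$, $|h_s|\le C$ and $|\partial h_s|\le C/s$.

The Laplacian of $v_{h_s}$ is bounded pointwise by
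\[
C\big(|\partial^2u|+|\partial\gamma||\partial u|+s^{-1}|\partial u|\big)
\]
on $D_{2s}$, and it vanishes elsewhere. By \eqref{Morrey} it tends to zero in
$L^2$ as $s\to0$, so $v_{h_s}\to0$ by (F2). In the same way \eqref{L} gives
$Lh_s\to0$.

Subtracting such tensors from an arbitrary $h$ shows that $L\cH_0$ is dense in
$L\cH=\ker B$. It is also closed, since $\cH_0$ is closed and has finite
codimension. Hence $L\cH_0=\ker B$, and the claim follows from the open mapping
theorem.

\subsection{Uniform Nondegeneracy}

\emph{The estimate \eqref{D} holds for $L_\lambda$ and $B_\lambda$ with a
constant independent of small $\lambda$.} Otherwise \eqref{seq} holds for
tensors $f=f_\lambda$ along a sequence $\lambda\to0$. A bounded solution of
$L_\lambda h=f+o(1)$ is now built in three steps. On sets of size $\lambda$,
the decompositions \eqref{el1} and \eqref{el2} are used after rescaling, with
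the norm
\[
[h]=\lambda^{-2}\|h\|_{L^2}+\lambda^{-1}\|\partial h\|_{L^2}
+\|\partial^2h\|_{L^2}.
\]

I) \emph{The handle.} On $U_{12\lambda}$ the metric is Euclidean. Since
$B_\lambda f\to0$, \eqref{el1} gives $f=\half\inc k+o(1)$ there, with
$[k]\le C$. The tensor $h_1=\chi_{6\lambda}k$ is bounded in $\cH(X_\lambda)$,
and its restriction to $X$ tends weakly to zero. By \eqref{L} and
\eqref{compare}, $L_\lambda h_1=\half\inc h_1+o(1)$ on all of $X_\lambda$.

The remainder $f_1=f-\half\inc h_1$ is bounded, and it is $o(1)$ on
$U_{6\lambda}$. Since $\dv\inc=0$, it satisfies
$B_\lambda f_1=B_\lambda f\to0$.

II) \emph{The old exterior.} Extension by zero embeds $\cZ(X)$ in
$\cZ(X_\lambda)$. With \eqref{conv} this gives $B(f_1|_X)\to0$. By \eqref{N}
there is a bounded $h_2\in\cH_0$ with $Lh_2=f_1+o(1)$ on $X$.

III) \emph{Extension over the handle.} On $D_{6\lambda}$ one has $[h_2]\le C$
by \eqref{Morrey}. There $f_1=o(1)$, and $Kh_2=o(1)$ by \eqref{L}. Hence
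$\inc h_2=o(1)$ there. On each of the two half-balls \eqref{el2} gives
\[
h_2=\Def Y+h',\qquad[h']\to0,
\]
with $Y$ bounded in the correspondingly scaled $H^3$ norm. Extend $Y$ and $h'$
from $D_{6\lambda}$ to $U_{6\lambda}$ by rescaled copies of fixed Sobolev
extension operators. This extends $h_2$ to a bounded element of
$\cH(X_\lambda)$. Since $\inc\Def=0$, it satisfies $\inc h_2=o(1)$ on
$U_{6\lambda}$.

By \eqref{compare}, $L_\lambda h_2=f_1+o(1)$ both on $X$ and on $T_\lambda$.
Therefore $L_\lambda(h_1+h_2)=f+o(1)$, which is the required contradiction.

\subsection{Exact Solution}

By the uniform Lipschitz bounds there are $r_0$ and $C_0$, independent of
$\lambda$, such that \eqref{D} holds with constant $C_0$ for every metric in
the closed ball of radius $r_0$ about $\gamma_\lambda$. Apply Ekeland's
variational principle \cite{Eke} to $\|\cE\|$ on this ball. It provides a
metric $\gamma'$ with
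\[
\|\gamma'-\gamma_\lambda\|\le2C_0\|\cE(\gamma_\lambda)\|,\qquad
\|\cE(\gamma'')\|\ge\|\cE(\gamma')\|-\frac{\|\gamma''-\gamma'\|}{2C_0}
\]
for all $\gamma''$ in the ball. By \eqref{small}, $\gamma'$ is an interior
point for small $\lambda$.

Suppose that $f=\cE(\gamma')$ is not zero. Differentiating the second
inequality gives $\|L_{\gamma'}^*f\|\le\|f\|/(2C_0)$. Also $B_{\gamma'}f=0$ by
\eqref{Bianchi}. Then \eqref{D} yields $\|f\|\le\half\|f\|$, which is
impossible. So $\gamma'$ is a solution, and it is nondegenerate.

Finally, $\gamma'-\gamma_\lambda$ and $u'-\tilde u_\lambda$ tend to zero in
their norms on $X_\lambda$. Properties (a), (b) and (c) follow for small
$\lambda$ from \eqref{conv} and the uniform embeddings.

\section{The Final Solution}\label{final}

\subsection{Contraction of the Boundary}

Start from a conductor field $(X_0,\gamma_0,u_0)$, which is nondegenerate by
Section~\ref{seed}. Suppose that a nondegenerate solution $(X_j,\gamma_j,u_j)$
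has been constructed. Choose points $a_1,\dots,a_n$ which are $2^{-j}$-dense in
$\partial X_j$. Choose further points $a_1',\dots,a_n'$ of $\partial X_j$
within distance $2^{-j}$ of one another, all $2n$ points being distinct.

Use Section~\ref{handle} to join $a_i$ to $a_i'$ for each $i$ in turn, with
handles so small that the unused points stay on the boundary. Call the result
$(X_{j+1},\gamma_{j+1},u_{j+1})$ and put
\[
S_j=X_{j+1}\setminus\Int X_j .
\]
This compact set contains $\partial X_j$ and $\partial X_{j+1}$. Fix
$\varepsilon\in(0,1)$. With small enough tolerances the following hold.
\begin{itemize}
\item The set $S_j$ has diameter at most $10\cdot2^{-j}$ in $X_{j+1}$, and
$|u_{j+1}-b|\le2^{-j}$ on it.
\item On $X_j$, the relative change of the metric and the change of the
potential are pointwise at most $\varepsilon2^{-j-1}$. The same bound holds for
the changes in the fixed norms of each of $X_0,\dots,X_j$.
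\item The volume of $S_j$ and the increase of $J$ are at most
$\varepsilon2^{-j-1}$.
\end{itemize}
Define $\Sigma=\bigcup_j\Int X_j$. The fields converge on every $X_j$ to a pair
$(\gamma,u)$ which solves \eqref{red}. It has $0\le u\le b$ and
$J(\Sigma,\gamma)<\infty$. The metrics $\gamma$ and $\gamma_j$ are equivalent
on $X_j$ with a constant independent of $j$.

The set $\Sigma\setminus\Int X_j$ lies in $\bigcup_{i\ge j}S_i$, and
consecutive sets $S_i$ meet. A path in some $X_i$ with end points in $\Sigma$
can be pushed into $\Sigma$ with an arbitrarily small change of length. Let
$O_j$ be the union of $\Sigma\setminus\Int X_j$ with a sufficiently thin open
collar of $\partial X_j$ in $\Int X_j$. Summing a geometric series gives
\begin{equation}\label{point}
\operatorname{diam}O_j\le C2^{-j},\qquad\sup_{O_j}|u-b|\le C2^{-j}.
\end{equation}

The complement of $O_j$ and the end is compact in $\Sigma$. Hence a sequence
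that avoids the end and leaves every compact set eventually lies in each $O_j$.
By \eqref{point} all such sequences are Cauchy, they are equivalent to one
another, and $u\to b$ along them. Such sequences exist. Otherwise $\Sigma$
minus the end would be compact, and $\Sigma$ would equal some $\Int X_j$, which
has no such property. This proves (P2) and (P3).

\subsection{Regularity and Asymptotic Behaviour}

So far the fields are only known to be in $H^2_{\rm loc}$. Such a metric has
local harmonic coordinates of class $H^3\subset C^{1,1/2}$ \cite{DK,Bar}. In
them \eqref{red} takes the form
\[
\gamma^{kl}\partial_k\partial_l\gamma_{ij}
=O(|\partial\gamma|^2+|\partial u|^2),\qquad
\gamma^{kl}\partial_k\partial_lu=0 .
\]
The right side is in $L^3_{\rm loc}$, so the usual bootstrap makes the solution
smooth, and indeed analytic. These charts are taken as the smooth structure of
$\Sigma$.

On the end $\gamma-e\in W^{1,6}_{-3/2}$. As in \cite{Bar}, adding functions in
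$W^{2,6}_{-1/2}$ to the coordinates makes them harmonic far out and preserves
this decay. Rescaled elliptic estimates then give $\gamma-e=O(|x|^{-3/2})$ and
$u=O(|x|^{-7/8})$, with all derivatives. The flat Laplacian of $u$ is
$O(|x|^{-35/8})$, so $u=c/|x|+O(|x|^{-2})$, again with derivatives.

The number $4\pi c$ is the inward flux of $du$ through a fixed large sphere.
Hence $c\to1$ as $\varepsilon\to0$. The rescaling $\gamma\to c^{-2}\gamma$,
$x\to x/c$ preserves \eqref{red} and $b$, and it makes $c=1$. Now \eqref{Weyl}
gives (P1) with exactly the prescribed $M$ and $Q$.

In the frame of the static observers the spacetime curvature is a linear
combination, with bounded coefficients, of $\Ric$, $\nabla^2\ln N$ and
$d\ln N\otimes d\ln N$. Its norm is therefore at most
$C(|\nabla^2u|+|du|^2)$, which is square integrable since $J<\infty$.

After renaming $\varepsilon$, this and Section~\ref{reduction} establish the
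result of the article.

\medskip\noindent
\textbf{Theorem.} \emph{Let $(M,Q)\ne(0,0)$. A regular point charge with data
$(M,Q,\varrho,\varphi_0)$ exists if and only if there is $\rho_0>0$ such that
$1-2M/\rho+Q^2/\rho^2>0$ for all $\rho\ge\rho_0$ and
\[
\varrho^2=1-\frac{2M}{\rho_0}+\frac{Q^2}{\rho_0^2},\qquad
\varphi_0=\frac{Q}{\rho_0}.
\]
Given such data, a conductor field $(X_0,\gamma_0,u_0)$ with the corresponding
$\kappa$ and $b$, and $\varepsilon>0$, the point charge can be chosen so that:}
\begin{itemize}
\item[1)] \emph{the spacetime curvature, measured by static observers, is
square integrable over $\Sigma$;}
\item[2)] \emph{$\Sigma$ contains $\Int X_0$, and the rest of $\Sigma$ has
volume less than $\varepsilon$;}
\item[3)] \emph{on $\Int X_0$ one has
$(1-\varepsilon)\gamma_0\le\gamma\le(1+\varepsilon)\gamma_0$ and
$|u-u_0|<\varepsilon$.}
\end{itemize}

The choice \eqref{RN}, \eqref{rho0} shows that every solution of \cite{FD} is a
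limit of regular point charges with the same $M$, $Q$ and $\varrho$. The last
identity in \eqref{diff} gives
\[
Q^2(1-\varrho^2)=M^2-(M-Q\varphi_0)^2\le M^2 .
\]
So the charge bound of \cite{FD} holds without spherical symmetry. It is
attained for $|Q|>M>0$ and $\rho_0=Q^2/M$.

\section{Energy and Integral Theorems}

\subsection{Energy of the Field}

The statements of this section apply to every regular point charge. The regular
level sets of $u$ are compact and carry the flux $4\pi$. By the coarea formula
$\int|du|^2dV=4\pi b$. In the same way the energy of the electric field, as
measured at infinity, is
\[
E_{\rm EM}=\frac1{8\pi}\int_\Sigma N^{-2}|d\varphi|^2\,dV
=\half Q\varphi_0=\frac{Q^2}{2\rho_0}.
\]
The locally measured energy differs by a factor $N^{-1}$ under the integral and
is also finite.

\subsection{Delta Function Sources}

Let $\xi$ be continuous on $\Sigma\cup\{p\}$, locally Lipschitz on $\Sigma$ and
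zero far out, with $d\xi\in L^2$. Then
\begin{equation}\label{Gauss}
\int_\Sigma du\cdot d\xi\,dV=4\pi\,\xi(p).
\end{equation}
If $\xi$ is constant near $p$, this is the divergence theorem. In general,
replace $t=\xi-\xi(p)$ by $\operatorname{sgn}(t)(|t|-\varepsilon)_+$ and let
$\varepsilon\to0$. The gradients converge in $L^2$.

Apply \eqref{Gauss} to $\xi$ and to $(M-Q\varphi)\xi$, and use \eqref{diff}.
In this weak sense one obtains
\[
\dv(N^{-2}d\varphi)=-4\pi Q\,\delta_p,\qquad
\Delta\ln N=N^{-2}|d\varphi|^2+4\pi m\varrho\,\delta_p,
\]
where
\[
M=m\varrho+Q\varphi_0 .
\]
These are the equations for $\varphi$ and $N$ that follow from the world-line
Lagrangian $-mN(p)-Q\varphi(p)$ used in \cite{FD}. The delta function now sits
on one point, and the self-interaction $Q\varphi(p)$ is finite. The coefficient
$m$ equals $M/\varrho$ only when $Q=0$. For $M>0$ it is positive exactly when
$\rho_0>Q^2/M$.

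\subsection{Geometry Near the Source}

Some unusual geometry at $p$ cannot be avoided. A spherically symmetric
solution has $z=1/\rho$ by Birkhoff's theorem, so (P3) forces $\rho_0>0$ and
(P2) fails.

More generally, let $\mathcal B_r$ be the $\gamma$-ball of radius $r$ about
$p$. If its volume is finite, take $\xi=(1-\operatorname{dist}(p,\cdot)/r)_+$
in \eqref{Gauss}. This gives
$4\pi r\le\Vol(\mathcal B_r)^{1/2}\|du\|_{L^2(\mathcal B_r)}$. In all cases,
therefore,
\begin{equation}\label{vol}
\Vol(\mathcal B_r)/r^2\to\infty\qquad(r\to0).
\end{equation}

For $|Q|=|M|$ nontrivial topology is necessary as well. In this case $\gamma$
is flat. If $\Sigma$ were simply connected, there would be a local isometry
$\Phi:\Sigma\to\R^3$, and it would extend continuously to $p$, say with
$\Phi(p)=0$. By completeness every path of finite length in
$\R^3\setminus\{0\}$ would lift. So $\Phi$ would be a covering of
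$\R^3\setminus\{0\}$ by the connected set $\Sigma\setminus\Phi^{-1}(0)$, and
hence injective on that set. This gives
$\Vol(\mathcal B_r)\le\frac43\pi r^3$, contrary to \eqref{vol}.

\section{Conclusion}

The Einstein--Maxwell equations admit static sources of zero diameter with
finite potentials, finite field energy and square integrable curvature. Their
parameters are exactly those of a Reissner--Nordstr\"om solution cut at a
positive radius outside any horizon. The regularization proposed in \cite{FD}
can thus be achieved with a source that is a point in the sense of proper
distance. The field is not determined by these parameters, since any conductor
field can be approximated.

The solutions are obtained by an existence proof and are not explicit. It has
not been shown that the field strength or the curvature is bounded near $p$, or
that surfaces around $p$ can have small area. The equation for $\gamma$ is
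imposed on $\Sigma$ only, and no distributional form of it at $p$ is claimed.
The stability of these solutions remains open, as does the question whether
finite topology is possible when $|Q|\ne|M|$.

\end{document}
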